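# Maximal Parrondo effect in quantum random walks with history dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong Parrondo's paradox can be in the $M$-coin history-dependent quantum walk of Flitney, Abbott and Johnson. We keep their coins and their initial state, for which the classical walk is unbiased. For every large $M$ we construct two games that each have velocity $-1+O(1/M)$, yet give velocity $1-O(1/M)$ under every mixed sequence of period at most $M$ and under almost every random sequence. The order $1/M$ is optimal. Mixing with the unbiased walk can reverse the bias just as completely. Velocities can also be prescribed at will for finitely many periodic sequences that are not shifts of one another.

## I. Introduction

A quantum walk acquires a memory when it is driven by several coins in turn. Brun, Carteret and Ambainis introduced such walks [1], and limit theorems are known for their model [2] and for a walk with short memory [3]. Flitney, Abbott and Johnson [4] let each toss depend on the states of the other coins. Rohde, Brennen and Gilchrist [5] explored further rules of this kind.

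The main finding of Ref. [4] is a Parrondo effect caused by interference. The classical walk has no bias, the quantum walk has one, and mixing with an unbiased walk can reverse it. The evidence was numerical, for three coins and 100 tosses, and the reversal appeared only for a few sequences of games.

Here we prove that, with enough coins, the reversal in this scheme can be permanent, almost complete, and insensitive to the sequence. Each game alone moves the particle left at nearly the largest possible speed, and mixtures move it right at nearly that speed. The shortfall is of order $1/M$, and we show that this order cannot be improved.

Section II reviews earlier work. Section III defines the scheme and collects some elementary operations. Section IV proves a speed limit and shows that the walk can be made to follow a reversible automaton. Section V derives the Parrondo effect.

## II. Parrondo's games

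Parrondo's games lose separately and win in combination. The classical versions use feedback from the capital [6] or from previous results [7]. Ethier and Lee [8] showed that fair classical games can be combined to give a profit per turn arbitrarily close to one. Grünbaum and Pejic [9] studied the maximal size of a variant of the paradox for classical and quantum Markov chains.

In quantum walks the effect has been reported for random switching [10], two-coin states [11], time-dependent coins [12], and aperiodic sequences or alternating shifts [13]. Machida and Grünbaum [14] proved limit laws for a two-periodic walk, with numerical evidence for the paradox itself. Kadiri [15] gave exact examples, using generalized strides and initial states chosen to suit the games.

In our setting the strides are $\pm1$, the initial state is fixed in advance, and the classical walk has mean zero for all games and all sequences. To our knowledge, neither a maximal effect nor its optimal rate has been established under these constraints.

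## III. Scheme formalism

Write $0$ for a step left and $1$ for a step right. The *register* is the word formed by the last $M$ results, oldest first. For a binary word $y$, let ${\rm wt}(y)$ be its number of ones, $\bar y$ its complement and $y^*$ its reversal.

A *game* assigns an angle $\theta(h)\in[0,\pi/2]$ to every *history* $h\in\{0,1\}^{M-1}$. A toss applies $U(\theta)=e^{i\theta\sigma_x}$ to the oldest coin and moves the particle:

$$
W_\theta|x,ah\rangle=\cos\theta(h)\,|x+2a-1,\,ha\rangle+i\sin\theta(h)\,|x+2\bar a-1,\,h\bar a\rangle . \tag{1}
$$

This is the scheme of Ref. [4] with $\rho_h=\cos^2\theta(h)$. The unbiased game $A_0$ has $\theta\equiv\pi/4$. As in that paper, the initial state is

$$
\psi_0=|x=0\rangle\otimes|-\rangle^{\otimes M},\qquad |-\rangle=(|0\rangle-|1\rangle)/\sqrt2 . \tag{2}
$$

A *schedule* specifies a game for every toss. Let $X_t$ be the position measured at time $t$. We say that a schedule has *velocity $v$ to within $\epsilon$* if

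$$
{\rm Prob}\,(|X_t/t-v|>\epsilon)\le 1/M\quad\text{for all sufficiently large }t. \tag{3}
$$

Then $\langle X_t\rangle/t$ is eventually within $\epsilon+2/M$ of $v$.

It helps to picture the coins on a ring, with a head that moves around it and tosses each in turn. A toss *consults* $h$ if the state has nonzero amplitude on a register $0h$ or $1h$. Only the angles of consulted histories matter. We write $\simeq$ for equality up to a phase and a translation.

**Two symmetries.** In the basis $i^{{\rm wt}(y)}|x,y\rangle$, every $W_\theta$ is a real matrix. Hence, if a real state of definite weight evolves into a state of definite weight, the latter is real up to a global phase.

Next, let $J$ be the antiunitary involution with $J|x,y\rangle=|2\,{\rm wt}(y)-M-x,\;y^*\rangle$, and put $\theta^*(h)=\theta(h^*)$. Since $U(\theta)$ is symmetric, Eq. (1) gives

$$
JW_\theta J=W_{\theta^*}^{-1}. \tag{4}
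$$

Thus if a series of tosses takes $\phi$ to $\phi'$, the mirrored tosses in reverse order take $J\phi'$ to $J\phi$. They consult the reversals of the original histories.

**Operations on pairs.** Let $S=(|10\rangle+|01\rangle)/\sqrt2$ and $D=(|10\rangle-|01\rangle)/\sqrt2$. Toss two adjacent coins, choosing each angle according to the current value of the other coin. Direct substitution gives the following actions, up to phases.

| | first angle, if other coin is 0 / 1 | second angle, if other coin is 0 / 1 | action |
|---|---|---|---|
| $\Gamma_0$ | $0$ / $\frac\pi2$ | $0$ / $\frac\pi4$ | $00\to00,\ 11\to01,\ S\to11,\ D\to10$ |
| $\Gamma_0^*$ | $0$ / $\frac\pi4$ | $0$ / $\frac\pi2$ | $00\to00,\ 10\to11,\ 11\to S,\ 01\to D$ |
| $\Gamma_1$ | $\frac\pi2$ / $0$ | $\frac\pi4$ / $\frac\pi2$ | $00\to11,\ 11\to10,\ S\to00$ |

Every listed output has definite weight, so the displacement is definite. The operation $\Gamma_0^*$ is the mirror image of $\Gamma_0$.

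**Overwriting a block.** The next lemma adapts state preparation by conditional rotations [16], run backwards.

**Lemma 1.** *Let a block of coins be in the uniform superposition of a set of words, all at the same Hamming distance from a word $\tau$. One pass of the head can turn the block into $|\tau\rangle$, up to a phase, with every result certain. Given the set and $\tau$, each angle depends only on the untossed part of the block.*

*Proof.* Up to a phase the state is $\sum_y(-i)^{{\rm dist}(y,\tau)}\alpha_y|y\rangle$ with $\alpha_y\ge0$. For a fixed value of the remaining coins, the first coin is in a state proportional to $\alpha|\tau_1\rangle-i\alpha'|\bar\tau_1\rangle$, where $\alpha,\alpha'\ge0$. The angle with $\tan\theta=\alpha'/\alpha$ sends this to $\sqrt{\alpha^2+\alpha'^2}\,|\tau_1\rangle$. The state of the remaining coins has the same form, so we can repeat. ∎

## IV. Results

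### A. A speed limit

**Theorem 1.** *For any games and any schedule of period $p\le M$,*

$$
\limsup_{t\to\infty}|\langle X_t\rangle|/t\le 1-\frac1{2M}. \tag{5}
$$

*The same bound holds for the average over a schedule of independent, identically distributed games.*

*Proof.* Put $T=p\lceil M/p\rceil\le 2M-1$, or $T=M$ in the random case. Let $\Psi$ and $\Phi$ be the projectors on $|-\rangle^{\otimes M}$ and $|1^M\rangle$. By Fourier transformation, the state of the register at time $jT$ is $\int\mathcal U_k^{\,j}(\Psi)\,dk/2\pi$. Here $\mathcal U_k$ is a unitary conjugation or an average of such maps, and so is a contraction in the Hilbert–Schmidt norm.

By the mean ergodic theorem, the Cesàro averages of $\mathcal U_k^{\,j}$ converge to an orthogonal projection $E_k$. Since $2E_k-1$ is an isometry, we obtain a case of Buzano's inequality:

$$
\langle\Phi,E_k\Psi\rangle=\tfrac12\langle\Phi,\Psi\rangle+\tfrac12\langle\Phi,(2E_k-1)\Psi\rangle\le\tfrac12(2^{-M}+1).
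$$

On average over $j$, the register therefore contains a zero with probability at least $(1-2^{-M})/2$. The register records the last $M$ steps, and each zero lowers the displacement by 2. So the long-run mean displacement per $T$ tosses is at most $T-(1-2^{-M})$.

Using $|0^M\rangle$ gives the opposite bound. Finally, $(1-2^{-M})/(2M-1)\ge1/(2M)$. ∎

The rest of this section builds games that approach this limit. Almost all of $\psi_0$ is first decomposed into short, exactly solvable stretches of evolution, called flights. At the end of a flight the register is compressed, much as a symmetric state can be compressed to logarithmic size [17]. The freed coins run an automaton, after which the mirror image of the compression starts another flight. There is no external clock, so all these stages must be carried out by a single function $\theta(h)$.

From now on $M$ is sufficiently large.

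### B. Flights

A *cell* is a 13-letter word

$$
1110\,f\,0\,g\,0111,\qquad f,g\in\{0,1\}^2 .
$$

Counting from zero, it has zeros at offsets 3, 6 and 9, so no other cell can start at offsets 1 to 9. Two cells can therefore share only their outer ones. In particular, changing the pairs $f,g$ neither creates nor destroys a cell. A cell is *$f$-marked* if $f=10$ and *$g$-marked* if $g=01$.

The *ring rule* applies $\Gamma_0$ to the pair $f$ and $\Gamma_0^*$ to the pair $g$ of every cell on the ring. It uses $\theta=0$ elsewhere. This rule is a function of the history and equals its own mirror image.

In a *labelled word*, each pair of each cell is replaced by one of its four transitions in the table. A labelled word $\sigma$ thus has an input state $\sigma^{\rm in}$ and an output state $\sigma^{\rm out}$. We count the label $D\to10$ as an $f$ mark and the label $01\to D$ as a $g$ mark. So $f$ marks are visible in the ordinary basis after the head has passed, and $g$ marks before it arrives.

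Let $K=2\lceil\log_2(M+1)\rceil$. Choose an even $\lambda=\Theta(\log M)$ such that a uniformly random word of length $\lambda$ fails each of the following with probability at most $M^{-5}$:

- it contains an $f$-marked cell;
- it contains a $g$-marked cell;
- when cut into $\lambda/2$ pairs, it has at least $K$ pairs $11$.

The first two failure probabilities are at most $(1-2^{-11})^{\lfloor\lambda/13\rfloor}$, and a Chernoff bound handles the third.

A *stop word* is a word of length $10\lambda$ that ends with a cell and contains no $f$-marked cell. A *start word* is the reversal of a stop word. A labelled word $\sigma$ of length $|\sigma|\le25\lambda$ is *admissible* if:

1. its last $10\lambda$ letters form its only stop word, and its first $\lambda$ letters contain an $f$-marked cell;
2. its first $10\lambda$ letters form its only start word, and its last $\lambda$ letters contain a $g$-marked cell.

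An ordinary word $zrz'$, with $z$ and $z'$ of length $\lambda$, is *good* if $z$ and $z'$ each have at least $K$ pairs $11$, and every $\lambda$ consecutive letters of $r$ contain both an $f$-marked and a $g$-marked cell.

For admissible $\sigma$, let $G_w$ be the uniform superposition of the good words of length $M-|\sigma|$ and weight $w$. In $|\sigma|$ tosses the ring rule takes

$$
I_{\sigma,w}=|0\rangle\otimes\sigma^{\rm in}\otimes G_w\quad\text{to}\quad F_{\sigma,w}=|0\rangle\otimes G_w\otimes\sigma^{\rm out},
$$

up to a phase and a translation. We call this evolution a *flight*. Translates of its intermediate states are *mid-flight states*. All the definitions respect reversal, so

$$
JF_{\sigma,w}\simeq I_{\sigma^*,w}. \tag{6}
$$

**Lemma 2.** *(a) A history consulted during a flight has no stop word in its newest third and no start word in its oldest third.*

*(b) The state $\psi_0$ is within distance $M^{-1/2}$ of a finite linear combination of mid-flight states.*

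*Proof.* (a) The only stop word inside $\sigma$ is incomplete until the flight ends. A stop word beginning before $\sigma$ would have fewer than $\lambda$ letters in $\sigma$, by condition 1, and at most $\lambda$ in $z'$. It would then have at least $8\lambda$ letters in $r$, and so contain an $f$-marked cell. This is impossible. Start words are excluded by symmetry.

(b) Number the coins $1,2,\dots$ ahead of the head and $0,-1,\dots$ behind it. For each labelled ring, put the pairs in the half ahead in their input states and the others in their output states. Put a pair at positions $0,1$ in its half-tossed state, including the displacement from that toss. These vectors and their translates form an orthonormal basis.

For each interval $L$ with $[-8\lambda,8\lambda]\subset L\subset[-12\lambda,12\lambda]$, let $P_L$ project on the basis vectors whose restriction to $L$ is admissible. This operator acts only on the position and the coins in $L$. Different $P_L$ are orthogonal. Indeed, if $L$ ended before $L'$, the stop word of $L$ would be a second stop word in $L'$. The same argument applies to left ends.

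Let $\Pi$ project on the following event: every $\lambda$ consecutive coins in $[-12\lambda,0]$ contain an $f$-marked cell, and every $\lambda$ consecutive coins in $[1,12\lambda]$ contain a $g$-marked cell. This projector is diagonal in both the ordinary and the labelled basis, and $\|(1-\Pi)\psi_0\|^2\le24\lambda M^{-5}$.

Consider a labelled basis vector occurring in $\Pi\psi_0$. Since $D\perp|-\rangle^{\otimes2}$, no $f$ pair ahead of the head is marked. The last $f$-marked cell in $[-12\lambda,12\lambda]$ therefore starts at some $j\in(-\lambda,0)$. Let $m$ be the first position at or after $j+10\lambda$ where a cell ends. Then $9\lambda<m<11\lambda$, and a stop word ends at $m$.

No stop word in $[-12\lambda,12\lambda]$ ends earlier, because it would contain either the cell at $j$ or $\lambda$ consecutive coins of $[-12\lambda,0]$. The mirror argument supplies a left end $m'$, and the restriction to $[m',m]$ is admissible. Thus $\Pi\psi_0$ lies in the range of $\sum_LP_L$, and

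$$
\Big\|\psi_0-\sum_LP_L\psi_0\Big\|\le M^{-2}.
$$

In $P_L\psi_0$, each coin outside $L$ is still in the state $|-\rangle$. Deleting the outside words that are not good changes this vector by $O(M^{-2})$. Sorting the remaining words by weight expresses it through mid-flight states. There are $O(\lambda^2)$ intervals, so the total error is less than $M^{-1/2}$. ∎

This is the only approximation in the construction. Mid-flight states will be followed exactly for all time.

### C. Compression

We need recognizable words that are almost constant. Let $q=\lfloor\sqrt M\rfloor$ and let $c$ be a large even constant. A *stamp* of colour 1 is a word

$$
0\,1^q\,0\;\Big(\prod_{j=1}^{c}1^{q+\delta_j}\,0\,1^{3q-\delta_j}\,0\Big)\;1^q\,0,\qquad 0<\delta_j<2q .
$$

Its complement is the same stamp in colour 0. All stamps have the same length, which is $O(\sqrt M)$, and exactly $2c+3$ minority letters. Reversal reverses the order of the digits and replaces each $\delta_j$ by $2q-\delta_j$.

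An *address* is a stamp with all $\delta_j<q$. A *tag* is a palindromic stamp whose first $c/2$ digits are less than $q$. Addresses, reversed addresses and tags are disjoint families. By choice of $c$, each can have any required polynomial size in $M$. Assign a different tag to every word $u$ of length $31\lambda$.

A *page* of colour $\beta$ consists of an address and a tag of that colour, followed by padding with the letter $\beta$. Its length is $(2/5+o(1))M$. Every address used below is new unless stated otherwise.

We now describe a series of tosses, the *loader*, that starts from $F_{\sigma,w}$. For the moment its angles may depend on the elapsed time as well as on the history. They will not depend on $\sigma$ or $w$.

Divide the register into the first $\lambda$ letters $z$, a *bulk* of $M-31\lambda$ letters, and the last $30\lambda$ letters $u_1$. Fix a word $\tau$ as long as the bulk, made of an address, a run of ones and a second address. Let $w'$ be the weight of the bulk and $d$ its distance from $\tau$.

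The word $u_1$ begins with at least $4\lambda$ letters of $r$. So the condition that goodness imposes on the bulk depends only on $u_1$. Also, the amplitudes are unchanged by swapping the two letters of any pair of $z$. Hence $F_{\sigma,w}$ is a linear combination of product states in which:

- each pair of $z$ is $00$, $11$ or $S$, and at least $K$ pairs are $11$;
- the bulk is the uniform superposition of a set of words determined by $(w',d,u_1)$;
- $u_1$ is a definite word.

The loader acts on these in three stages.

1. It records the $K$ bits of $(w',d)$ in $z$. To each pair it applies $\Gamma_b$, where $b$ is the first bit not yet recorded, or $0$ if none remains. The two output letters differ exactly when the input is $11$, and then they reveal $b$. The result is a definite word $u_2$ from which $(w',d)$ can be read.
2. It overwrites the bulk with $\tau$ by Lemma 1. The required set is known from $u=u_1u_2$, both parts of which are in the history.
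3. It passes over $u$ with $\theta=0$. Then, using angles $0$ and $\pi/2$, it writes $\bar u\,\bar u_2$ followed by three pages of colour 1 that carry the tag of $u$.

The results written are $u_2\,\tau\,u\,\bar u\,\bar u_2$ and three pages. Their total weight does not depend on $u$, so neither does the displacement. The final register $Y(u)$ lies within the three pages, and its weight is also independent of $u$. By the first symmetry of Sec. III, the loader gives

$$
F_{\sigma,w}\ \longrightarrow\ \sum_u\alpha_u|0,Y(u)\rangle,\qquad\alpha_u\ \text{real}, \tag{7}
$$

up to a phase and a translation. Its mirror image is the *unloader*. By Eqs. (4) and (6), and in the same sense, this gives

$$
\sum_u\alpha_u|0,Y(u)^*\rangle\ \longrightarrow\ I_{\sigma^*,w}. \tag{8}
$$

Any evolution from $Y(u)$ to $Y(u)^*$ will therefore close the cycle, provided that its duration, displacement and phase do not depend on $u$.

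### D. Running an automaton

Put $n=26\lambda$. By the prime number theorem we can choose a prime $Q=(16/5+o(1))M$.

A *track* has finitely many states. Each is either a *plain* state with a colour $\beta\in\{0,1\}$, or a pair $(s,a)$ consisting of a *sensor* $s$ and a value $a\in\{0,1\}^n$. A one-to-one successor map $\nu$ sends states to states or to an *exit*. One state outside its image is the *entry*.

A move from a plain state $s$ leads to $\nu(s)$. A move from $(s,a)$ takes a *reading* $e\in\{0,1\}^n$ and leads to $\nu(s,a\oplus e)$. The map $\nu$ may be left undefined where it is never needed.

**Lemma 3.** *For any track with polynomially many states, there are games $A$ and $B$ such that every mid-flight state evolves as follows under any schedule of $A$ and $B$.*

- *It reaches the entry at a time $O(M)$ lying in a fixed interval of length $25\lambda$.*
- *It then follows the track. Each move takes $Q$ tosses and starts from a definite position.*
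- *A plain move of colour $\beta$ has displacement $(2\beta-1)(Q-O(1))$.*
- *A reading records which of $n$ consecutive tosses, at a fixed offset in the move, were played with $A$.*
- *From the exit it returns to the entry in $N_0+|\sigma|$ tosses, where $N_0=O(M)$ is fixed.*

*Proof.* A move writes eight pages of total length $Q$, all carrying the tag of $u$. A plain state uses its own colour and its own eight addresses. The state $(s,a)$ uses colour 0. Its first address is specific to $(s,a)$, and the other seven depend only on $s$.

In a sensor move, the $n$ letters starting at offset $\lfloor M/10\rfloor$ are $a$ instead of padding. Call these coins the *field*. They are tossed again $M$, $2M$ and $3M$ steps later, with angles

$$
0,\ \tfrac\pi2,\ 0\quad\text{in game }B,\qquad\qquad \tfrac\pi2,\ \tfrac\pi2,\ 0\quad\text{in game }A. \tag{9}
$$

The field ends as the complement of $a\oplus e$, where $e$ marks the plays of $A$ in the first of these three rounds. This is the only difference between the games.

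At the exit we write an address and the tag of $u$ in colour 1, followed by $Y(u)^*$. In moves and at the exit, every toss outside Eq. (9) has angle $0$ or $\pi/2$, according to whether the old letter equals the one to be written. The exit is followed by the unloader, a flight and the loader.

*Independence of $u$.* Tags of a given colour have equal weight, so displacements do not depend on $u$. The phase is $i$ to the power of the number of flips, and a flip is a disagreement between results $M$ steps apart.

Up to $o(M)$, tags recur at intervals of $2M/5$, and fields lie at offset $M/10$ or $3M/10$ in a page. The letters $M$ steps before or after a tag lie at offset $M/5$, inside a single run of padding. The number of flips involving a tag thus depends only on its weight. Hence the phase is independent of $u$, and Eqs. (7) and (8) apply at every lap.

It remains to show that all the prescribed angles are functions of the history alone. Histories that are never consulted can be given any angle.

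*Histories without a stamp.* Outside stamps, every maximal run in the sequence of results has length $O(\lambda)$ or at least $M/20$. Stamps therefore occur only where we placed them. A consulted history without a complete stamp belongs to a flight, to the first $o(M)$ tosses of the loader, or to the last $o(M)$ tosses of the unloader.

Early in the loader, the newest third of the history contains the stop word of $\sigma$. By the proof of Lemma 2(a), no stop word there ends earlier, so its location gives the elapsed time. The oldest third lies in $zr$ and contains no start word, by goodness.

Late in the unloader the mirror statements hold. During a flight neither word is present, by Lemma 2(a). The three cases are therefore disjoint, and the angle is determined in each.

*Histories with a stamp.* Every other consulted history contains a complete address or reversed address. The latest one, together with its location, identifies the stage and the time within it. This settles stages 1 and 2 of the loader and the passage over $u$.

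From then until the end of the exit, $u$ can be read from the history, first directly and later from a tag. This settles the rest of the loader, and by symmetry the unloader.

For moves and the exit we must know both the new letter and the old one. While the first address of a move is being written, the state is known from the preceding address and, after a sensor, from the final field. Afterwards the addresses and the tag determine the new letter, except in the rounds (9), whose angles depend only on the time and the game.

During the first $M$ tosses, the old letter is among the last $M$ letters of the preceding move or of the loader. These are determined by $u$ and the current state, because $\nu$ is one-to-one. The current state is known throughout this time, as its first address is being written or is still in the history.

Later the old letter belongs to the current move. Outside the rounds (9), it is determined by the time and $u$, unless it lies in the first address of a sensor. That address is determined by $s$ and the original field $a$, which is then still in the history. The exit is treated like a plain move.

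Finally, a plain move writes only $O(1)$ minority letters, which gives the stated displacement. ∎

## V. Quantum Parrondo effect

First consider the classical walk obtained by replacing the amplitudes in Eq. (1) by their squared moduli. Its transition matrix on registers is doubly stochastic. The uniform distribution defined by Eq. (2) is therefore preserved, and $\langle X_t\rangle=0$ for all games, schedules and times. Every bias below is due to interference.

**Theorem 2.** *There is a constant $C$ such that, for all sufficiently large $M$, there are $M$-coin games $A$ and $B$ with the following velocities, each to within $C/M$.*

*(a) Game $A$ alone and game $B$ alone have velocity $-1$.*

*(b) The velocity is $+1$ for*

1. *every schedule of period at most $M$ that uses both games;*
2. *every schedule in which neither game is played more than $\log_2M$ times in a row;*
3. *almost every schedule in which each toss is independently $A$ with probability $\gamma$ and otherwise $B$, for each $0<\gamma<1$.*

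*(c) There is a periodic schedule of $B$ and the unbiased game $A_0$ with velocity $+1$. It uses $A_0$ four times per period.*

Case 2 includes the Fibonacci and Thue–Morse sequences. Part (c) is the form of the effect considered in Ref. [4]. By Theorem 1, the error $C/M$ cannot be replaced by $o(1/M)$ in the corresponding statements about $\langle X_t\rangle/t$ in (a), or in cases 1 and 3 of (b).

*Proof.* By Lemma 2(b), $\psi_0=\psi'+\psi''$, where $\psi'$ is a finite combination of mid-flight states and $\|\psi''\|^2\le1/M$. Suppose that each of these states is eventually supported in $|x/t-v|\le C/M$. Then so is $\psi'$, and Eq. (3) follows. By Lemma 3, it is therefore enough to follow a track.

Take sensors $s_1,\dots,s_M$, and call the values $0^n$ and $1^n$ *constant*. The entry is $(s_1,0^n)$. Define $\nu$ as follows.

- For nonconstant $a$, the state $(s_j,a)$ leads into its own *loop* of $M^3$ plain states of colour 1, which returns to $(s_j,a)$.
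- For constant $a$ and $j<M$, the state $(s_j,a)$ leads to $(s_{j+1},a)$.
- The state $(s_M,0^n)$ leads through $M^2$ plain states of colour 0 to the exit.
- The state $(s_M,1^n)$ leads through another $M^2$ plain states of colour 0 to $(s_1,1^n)$.

This map is one-to-one. Since $n=O(\log M)$, the number of states is polynomial in $M$.

(a) If only one game is played, all readings are constant and no loop is entered. All but a fraction $O(1/M)$ of the time is spent in plain moves of colour 0.

(b) Suppose that the walk starts from $s_1$ with a constant value and passes all $M$ sensors without entering a loop. Then $M$ readings, starting at times $t_0+jQ$ for $0\le j<M$, are all constant.

This is impossible in case 2, since $n>\log_2M$. In case 1, the prime $Q$ exceeds the period, so these times cover every phase of the schedule. One reading then contains a change of game, which is again a contradiction.

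In both cases, at most $O(M^2)Q$ tosses separate consecutive loops. Each loop lasts $M^3Q$ tosses. All but a fraction $O(1/M)$ of the time is therefore spent in plain moves of colour 1.

In case 3, regard the passage from exit to entry as one more state. Readings use disjoint sets of tosses, so the states form a Markov chain. The chain is irreducible because every reading has positive probability. It is doubly stochastic because $\nu$ is now a permutation, as is addition of any fixed $e$.

Almost surely, then, all states are visited with equal limiting frequency. Loops contain all but a fraction $O(M^{-3})$ of the states, and every state lasts $\Theta(M)$ tosses. This proves (b).

(c) The entry times lie in an interval of length $25\lambda<n$. So there is a time $t_1=O(M)$ that falls within the first reading of $s_1$ for every mid-flight state. Play $A_0$ at times $t_1$ and $t_1+2M$, and $B$ otherwise. One field coin then undergoes

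$$
U(\pi/4)\,U(\pi/2)\,U(\pi/4)=-1
$$

in place of $U(\pi/2)$.

The first two results for this coin are opposite, so the two branches have the same displacement. Each branch consults only histories already treated in Lemma 3. The net effect is exactly a reading $e$ with a single one. The walk then circles through $(s_1,e)$ and its loop with period $(M^3+1)Q$.

Let $T_2$ be a common multiple of this period and of all the lap lengths $(M+M^2)Q+N_0+|\sigma|$ under $B$. Put $T_1=MT_2$. Playing $A_0$ again at times $t_1+T_1$ and $t_1+T_1+2M$ hits the same coin and restores the value $0^n$.

After $T_2$ further tosses, the walk is at $(s_1,0^n)$ with its original offset. We may therefore repeat the four plays of $A_0$ with period $T_1+T_2$. The walk spends a fraction $1-O(1/M)$ of the time in the loop. ∎

Theorem 2 shows that the sensitivity to the sequence seen in Ref. [4] is not forced by the scheme. With a different track it can instead be made extreme.

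**Theorem 3.** *Take finitely many periodic schedules $\omega_j$ in the letters $A$ and $B$, no two of which differ by a time shift, and any numbers $v_j\in[-1,1]$. For all sufficiently large $M$, there are games $A$ and $B$ for which each $\omega_j$ has velocity $v_j$ to within $O(1/M)$.*

*Proof.* Let $P$ be a common period. Take $M$ so large that $n\ge P$, and choose a multiple $N$ of $P$ in $[M,2M]$. Any reading $e$ that occurs in one of the schedules identifies that schedule $\omega_j$.

Use two sensors $s$ and $s'$, with entry $(s,0^n)$. For each such $e$, let $(s,e)$ lead through $N-1$ plain states to $(s',e)$. Give colour 1 to $\lfloor(N-1)(1+v_j)/2\rfloor$ of these states and colour 0 to the rest. Let $(s',0^n)$ lead to the exit.

The two readings in a lap are $NQ$ tosses apart, so they agree and cancel. Every lap therefore reaches the exit, with mean velocity $v_j+O(1/M)$. We conclude as in Theorem 2. ∎

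Some condition on time shifts is necessary. For any game, the overlap of $W_\theta\psi_0$ with the translate of $\psi_0$ by one site is half the average of $e^{-i\theta(h)}$. Its modulus is at least $2^{-3/2}$. For large $M$, a schedule and its shift by one toss therefore cannot satisfy Eq. (3) with disjoint ranges of velocity.

## VI. Conclusion

The history-dependent quantum walk admits a Parrondo effect of asymptotically the largest possible size, although its classical counterpart is exactly fair. One pair of losing games wins under all mixed sequences of period at most $M$, all sequences without long runs, and almost all random sequences. The mean speeds fall short of one by order $1/M$, which is optimal for these periodic and random sequences.

The construction requires a very large number of coins and finely structured rules, including deterministic tosses. It does not settle the long-time behaviour of the three-coin examples of Ref. [4]. We also leave open the best constant in Eq. (5), and whether one pair of losing games can win under every mixed periodic sequence with no bound on the period.
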